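\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On derived hypersurfaces without line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Annala's theorem that a smooth hypersurface $X \subset \Pb^n$ of degree $n+1$, $n \geq 4$, has derived deformations with trivial Picard group. If $\Oc_X(1)$ extends to a deformation, then so do the homogeneous coordinates, and they still satisfy the equation of $X$. The deformation therefore retracts onto $X$ and is trivial. No obstruction class has to be computed.
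\end{abstract}

\tableofcontents

\section{Introduction}

Affineness of a derived scheme can be tested on its truncation, but quasi-projectivity cannot. The first counterexamples are due to Annala \cite{An}. Let $X \subset \Pb^n$, $n \geq 4$, be a smooth hypersurface of degree $n+1$ over a field $k$ of characteristic $0$. He showed that $X$ has nontrivial deformations $X'$ over the derived ring $k[S^{n-3}]$, that $\Oc_X(1)$ extends to none of them, and that in fact $\Pic(X') = 0$. In particular $\Pic(X') \to \Pic(X)$ is not surjective and $X'$ is not quasi-projective.

The proof in \cite{An} computes the obstruction to extending $\Oc_X(1)$. It identifies the obstruction map with a logarithmic derivation, finds a formula for the action of such a derivation on \v{C}ech cohomology, and evaluates the formula on an explicit cocycle. Serre duality and the Lefschetz theorem for $H^1(\Omega^1_X)$ show that this cocycle accounts for all deformations. One can shorten the computation by writing the obstruction as the product of the Kodaira--Spencer and Atiyah classes (for formulas of this type see \cite{HT, Ri}) and recognizing the product as the Serre duality pairing. That route still needs the obstruction formula for derived thickenings, the classification of deformations, and the equality $h^{1,1}(X) = 1$.

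The purpose of this note is to prove the theorem without any of these ingredients. A map to $X$ is given by a line bundle and $n+1$ generating sections satisfying one equation. Once the line bundle extends to $X'$, the sections and the equation follow, because line bundles on $\Pb^n$ have no intermediate cohomology. This produces a retraction $X' \to X$, which trivializes the deformation. The argument is the proof of Theorem \ref{NoExtension}. The cotangent complex is used only to see that a nontrivial deformation exists.

Lifting homogeneous coordinates is an old device, familiar from the study of classical deformations of complete intersections (cf.\ \cite{Se}). Annala uses it in \cite{An2} to obtain projective embeddings of derived schemes from ample line bundles. What we add is the observation that here it gives a retraction, and so replaces the whole obstruction computation. The examples are those of \cite{An}, and so is the last step, from $\Oc_X(1)$ to the full Picard group via the Grothendieck--Lefschetz theorem. Section \ref{DeformationTheory} contains three standard lemmas, which we prove for completeness, and Section \ref{Example} contains the proof of the theorem. No result of \cite{An} is used.

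\subsection*{Conventions}

All rings, schemes and morphisms are over a field $k$ of characteristic $0$. Derived rings are commutative and connective, and fibre products and tensor products are derived. A line bundle is a locally free module of rank one. We write $\Sigma$ for suspension. For a Zariski sheaf of spectra $\Fc$ we put $H^i(\Fc) = \pi_{-i}\Gamma(\Fc)$, so that $H^i(\Sigma^r \Fc) = H^{i+r}(\Fc)$. For $r \geq 1$, the ring $k[S^r]$ is the trivial square zero extension $k \oplus \Sigma^r k$, and $\epsilon$ is the generator of its $r$th homotopy group.

\section{Deformation theory}\label{DeformationTheory}

In this section $X$ is a classical $k$-scheme of finite type and $r \geq 1$.

\subsection{Background}

A \emph{deformation} of $X$ over $k[S^r]$ is a derived $k[S^r]$-scheme $X'$ together with an identification of $X' \times_{\Spec k[S^r]} \Spec k$ with $X$. It is \emph{trivial} if it is equivalent, as a deformation, to $X \times \Spec k[S^r]$. Tensoring $\Oc_{X'}$ with $\Sigma^r k \to k[S^r] \to k$ gives a fibre sequence of $\Oc_{X'}$-modules
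\begin{equation}\label{Basic}
\Sigma^r \Oc_X \to \Oc_{X'} \to \Oc_X .
\end{equation}
Thus $X$ is the truncation of $X'$, and $\pi_* \Oc_{X'} = \Oc_X \oplus \epsilon \Oc_X$.

\begin{lem}\label{Retraction}
A deformation $X'$ is trivial if and only if the inclusion $X \to X'$ has a retraction.
\end{lem}
\begin{proof}
The trivial deformation retracts onto $X$ by projection. Conversely, a retraction and the structure morphism define a morphism of deformations $X' \to X \times \Spec k[S^r]$. On homotopy sheaves it is the identity in degree $0$ and preserves $\epsilon$, so it is an equivalence.
\end{proof}

Recall the defining property of the cotangent complex \cite[\S 17.1]{Lur}: for a connective quasi-coherent sheaf $\Fc$, the space of maps $\Lb_X \to \Fc$ is the space of $k$-algebra sections of the projection $\Oc_X \oplus \Fc \to \Oc_X$. If $X$ is smooth, then $\Lb_X = \Omega^1_X$.

\begin{lem}\label{Existence}
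If $X$ is smooth and $H^{r+1}(T_X) \neq 0$, then $X$ has a nontrivial deformation over $k[S^r]$.
\end{lem}
\begin{proof}
A class $\kappa \in H^{r+1}(T_X)$ is a map $\Lb_X \to \Sigma^{r+1}\Oc_X$, and so gives a section $d_\kappa$ of $\Oc_X \oplus \Sigma^{r+1}\Oc_X \to \Oc_X$. Let $\Oc_{X'}$ be the limit of
\[
\Oc_X \xrightarrow{\ d_\kappa\ } \Oc_X \oplus \Sigma^{r+1}\Oc_X \xleftarrow{\ d_0\ } \Oc_X .
\]
Its nonzero homotopy sheaves are $\pi_0 = \Oc_X$ and $\pi_r = \Oc_X$, so it defines a derived scheme $X'$. Since $k$ is the initial $k$-algebra, the diagram receives a map from $k \to k \oplus \Sigma^{r+1}k \leftarrow k$, whose limit is $k[S^r]$. The resulting map $k[S^r] \to \Oc_{X'}$ is the unit $k \to \Oc_X$ on both $\pi_0$ and $\pi_r$. Hence $\pi_*\Oc_{X'} = \pi_* k[S^r] \otimes_k \Oc_X$ is free over $\pi_* k[S^r]$. It follows that $\Oc_{X'} \otimes_{k[S^r]} k \simeq \Oc_X$, so $X'$ is a deformation.

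The limit can be taken in algebras over $\Oc_X$, among which $\Oc_X$ is final. A section of $\Oc_{X'} \to \Oc_X$ is therefore a homotopy from $d_\kappa$ to $d_0$ over $\Oc_X$, and one exists only if $\kappa = 0$. So $X'$ is nontrivial when $\kappa \neq 0$.
\end{proof}

\subsection{The deformation sequence}

\begin{lem}\label{Sequence}
For every deformation $X'$ of $X$ over $k[S^r]$ there is an exact sequence of Abelian groups
\[
H^{r+1}(\Oc_X) \to \Pic(X') \to \Pic(X) \xrightarrow{\ \delta\ } H^{r+2}(\Oc_X).
\]
\end{lem}
\begin{proof}
We have $\Pic(X') = H^1(\Oc_{X'}^*)$, where the units $\Oc_{X'}^*$ are regarded as a sheaf of connective spectra. The units of a derived ring form a union of components of its underlying space. So the nonzero homotopy sheaves of $\Oc_{X'}^*$ are $\Oc_X^*$ in degree $0$ and $\Oc_X$ in degree $r$. Take cohomology of the resulting fibre sequence $\Sigma^r\Oc_X \to \Oc_{X'}^* \to \Oc_X^*$.
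\end{proof}

All we will need to know about $\delta$ is that it is a homomorphism.

\section{The example}\label{Example}

Let $n \geq 4$, and let $X \subset \Pb^n$ be a smooth hypersurface defined by a form $F(x_0, \dots, x_n)$ of degree $n+1$.

\begin{lem}\label{Cohomology}
We have $H^i(\Oc_X(m)) = 0$ for $1 \leq i \leq n-2$ and all $m \in \Zb$. Moreover, $H^{n-2}(T_X) \cong k$.
\end{lem}
\begin{proof}
The first claim follows from the sequence
\[
0 \to \Oc_{\Pb^n}(m-n-1) \xrightarrow{\ F\ } \Oc_{\Pb^n}(m) \to \Oc_X(m) \to 0,
\]
which also gives $H^{n-1}(\Oc_X) \cong k$ and $H^{n-1}(\Oc_X(1)) = 0$. The normal and Euler sequences
\begin{gather*}
0 \to T_X \to T_{\Pb^n}|_X \to \Oc_X(n+1) \to 0, \\
0 \to \Oc_X \to \Oc_X(1)^{\oplus (n+1)} \to T_{\Pb^n}|_X \to 0
\end{gather*}
then give $H^{n-2}(T_X) \cong H^{n-2}(T_{\Pb^n}|_X) \cong H^{n-1}(\Oc_X) \cong k$.
\end{proof}

By Lemma \ref{Existence}, \emph{$X$ has nontrivial deformations over $k[S^{n-3}]$}.

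To study them, we recall how to map a derived scheme $Y$ to $X$. A line bundle $\Ls$ on $Y$ with sections $s_0, \dots, s_n$ that generate $\pi_0\Ls$ defines a morphism $f \colon Y \to \Pb^n$ with $f^*\Oc(1) \simeq \Ls$ and $f^*x_i = s_i$ \cite[\S 19.2.6]{Lur}. Since $F$ is locally a nonzerodivisor on $\Pb^n$, the scheme $X$ is also the derived vanishing locus of $F$, that is, the fibre product of $F$ and the zero section over the total space of $\Oc(n+1)$. Hence $f$ factors through $X$ as soon as $f^*F = 0$ in $H^0(\Ls^{\otimes (n+1)})$.

\begin{thm}[Annala]\label{NoExtension}
Let $X \subset \Pb^n$, $n \geq 4$, be a smooth hypersurface of degree $n+1$, and let $X'$ be a nontrivial deformation of $X$ over $k[S^{n-3}]$. Then $\Oc_X(1)$ does not extend to $X'$.
\end{thm}
\begin{proof}
Suppose $\Ls$ is a line bundle on $X'$ with $\Ls|_X \cong \Oc_X(1)$. Tensoring \eqref{Basic} with $\Ls^{\otimes m}$ gives the exact sequence
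\[
H^{n-3}(\Oc_X(m)) \to H^0(\Ls^{\otimes m}) \to H^0(\Oc_X(m)) \to H^{n-2}(\Oc_X(m)).
\]
The outer terms vanish by Lemma \ref{Cohomology}, so the middle map is bijective.

By surjectivity for $m = 1$, the coordinates $x_0, \dots, x_n$ lift to sections of $\Ls$. These generate $\pi_0 \Ls = \Oc_X(1)$, so they define a morphism $f \colon X' \to \Pb^n$ extending the embedding of $X$. The section $f^*F$ restricts to $F|_X = 0$. By injectivity for $m = n+1$, it is zero. Thus $f$ factors through a morphism $\rho \colon X' \to X$.

The restriction $\rho|_X$ is an endomorphism of the classical scheme $X$ that commutes with its embedding in $\Pb^n$, so it is the identity. By Lemma \ref{Retraction}, $X'$ is trivial, a contradiction.
\end{proof}

For the last step we use the Grothendieck--Lefschetz theorem \cite[Exp.~XII, Cor.~3.7]{SGA2}: the Picard group of a complete intersection of dimension at least $3$ in a projective space over a field is freely generated by $\Oc(1)$.

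\begin{thm}[Annala]\label{NoBundles}
Let $X$ and $X'$ be as in Theorem \ref{NoExtension}. Then $\Pic(X') = 0$, and $X'$ is not quasi-projective.
\end{thm}
\begin{proof}
Since $H^{n-2}(\Oc_X) = 0$, Lemma \ref{Sequence} identifies $\Pic(X')$ with the kernel of
\[
\delta \colon \Pic(X) = \Zb \cdot [\Oc_X(1)] \to H^{n-1}(\Oc_X).
\]
By Theorem \ref{NoExtension} the generator has nonzero image. The target is a vector space in characteristic $0$, hence torsion free, so $\delta$ is injective and $\Pic(X') = 0$.

A locally closed embedding of $X'$ in a projective space would give a line bundle on $X'$ whose restriction to $X$ is ample. This restriction would be trivial, which is impossible because $X$ is projective of positive dimension.
\end{proof}

\begin{rem}
Both theorems, and the existence of nontrivial deformations, hold for every hypersurface of degree $n+1$, smooth or not. Smoothness was used only to write $T_X$ for the dual $\Lb_X^\vee$ of the cotangent complex. In general, replace $T_X$ by $\Lb_X^\vee$ in Lemmas \ref{Existence} and \ref{Cohomology}, and the normal sequence by the fibre sequence $\Lb_X^\vee \to T_{\Pb^n}|_X \to \Oc_X(n+1)$. The proofs are otherwise unchanged.
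\end{rem}

\end{document}
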